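\documentclass{AIAA}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Explicit solution to the constant radial acceleration problem in physical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The constant radial acceleration problem is solved by Weierstrass functions of a pseudo-time, which so far had to be recovered from the physical time by inverting a transcendental equation numerically. That equation is here solved explicitly for all initial conditions, through convergent series and integrals built on one entire function with polynomial Taylor coefficients. The exact rate of convergence is found for oscillating orbits. It is also proved that no finite formula in classical functions exists, except for circular orbits and at one critical pair of values of energy and angular momentum.
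\end{abstract}

\maketitle

\section*{Nomenclature}
\noindent\begin{tabular}{@{}lcl@{}}
$a,b$ &=& Multiple and remaining root of $f$, when $\Delta=0$\\
$B(.)$, $b_j$ &=& Radial Bessel function and its coefficients\\
$f(.)$ &=& Cubic polynomial governing the radial motion\\
$g_2,g_3,\Delta$ &=& Weierstrass invariants and $g_2^3-27g_3^2$\\
$h,\En$ &=& Angular momentum and energy per unit mass\\
$r,\theta,z$ &=& Polar coordinates and complex position $re^{i\theta}$\\
$S(.)$, $U(.)$ &=& Time function and a branch of its inverse\\
$t,s$ &=& Physical time and shifted physical time\\
$T,iT'$ &=& Increments of $S$ over $2\omega$ and $2\omega'$\\
$\alpha$ &=& Radial acceleration, positive outward\\
$\nu,\kappa$ &=& $2\pi/T$ and $2\pi/T'$\\
$\tau,u$ &=& Pseudo-time and shifted pseudo-time\\
$\omega,\omega'$ &=& Real and imaginary half-periods of $\wp$\\
$\wp,\zeta,\sigma$ &=& Weierstrass functions\\
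\end{tabular}

\section{Introduction}

A spacecraft that thrusts radially with constant acceleration in an inverse square field is a basic integrable model of low-thrust flight. It was introduced by Tsien \cite{tsien}, and its escape conditions and periodic orbits have been studied at length \cite{battin,prussing,akella}.

The exact solutions in terms of elliptic integrals \cite{battin,sanjuan,urrutxua} are implicit in the time or rely on a fictitious time. The explicit trigonometric formulas of Quarta and Mengali \cite{quarta} and of Calvo et al.\ \cite{calvo} are approximate, as is the multiple scales solution of Gonzalo and Bombardelli \cite{gonzalo}. The most complete result is due to Izzo and Biscani \cite{izzo,izzo2}, who gave the state along a general orbit as Weierstrass functions of a pseudo-time. To obtain the state at a prescribed instant, their \emph{radial Kepler equation} must still be solved numerically. For the ordinary Kepler equation this last step is supplied by Bessel's series \cite{watson}. No counterpart appears to be known in the presence of thrust.

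In this paper the radial Kepler equation is solved for every non-zero acceleration and all initial conditions (Theorem \ref{th:main}). The root of such an equation can always be written as a contour integral \cite{philcox}, and so can its Fourier coefficients. The point here is that the integrals are evaluated. Each coefficient is a value of one explicit power series divided by a hyperbolic sine, and the same power series gives the escape and the asymptotic orbits. It is then natural to ask for a finite formula. Theorem \ref{th:finite} shows that there is none among the classical functions, apart from exceptions that are listed completely.

Several known ideas are used. Comparing integrals along two parallel lines is the classical way to find the Fourier series of the Jacobi functions \cite{ww}, and it is applied here to a function with an essential singularity. The decomposition of complex time into half-planes and cylinders belongs to the geometry of translation surfaces, described for differentials of the present kind by Faraco, Tahar and Zhang \cite{faraco}. The proof of Theorem \ref{th:finite} applies the method of Rosenlicht \cite{rosenlicht}, developed for general autonomous equations by Noordman, van der Put and Top \cite{npt}.

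\section{Problem formulation}

Take the gravitational parameter equal to one and $\alpha\ne0$. The quantities $h=r^2\dot\theta\ge0$ and $\En=|\dot z|^2/2-1/r-\alpha r$ are conserved. In the Sundman pseudo-time, defined by $\dd t=r\,\dd\tau$, the motion obeys
\begin{equation}
r'^2=f(r)=2\alpha r^3+2\En r^2+2r-h^2,\qquad r''=\tfrac12f'(r),\qquad \theta'=h/r.
\label{eq:motion}
\end{equation}
When $h=0$ these equations continue a collision as a reflection, and that convention is adopted. Circular orbits are elementary and are left aside.

\subsection{The polynomial $f(r)$ and the types of motion}

Since $f(0)\le0$ and $f'(0)=2$, a multiple root of $f$ is never zero, and for $\alpha<0$ a non-circular orbit requires three distinct real roots. Every orbit is therefore of one of four types.
\begin{itemize}
\item[I.] The radius oscillates between two simple roots $r_m<r_M$. This is the only type for $\alpha<0$.
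\item[II.] The particle arrives from infinity, turns at a simple root $r_m$ and escapes. This includes $f=2\alpha(r-a)^2(r-b)$ with $a<b$.
\item[III.] $f=2\alpha(r-a)^2(r-b)$ with $a>b\ge0$. The orbit is either the homoclinic loop $b\le r<a$ or the outer orbit $r>a$.
\item[IV.] $f=2\alpha(r-a)^3$, so that $a=1/\sqrt{3\alpha}$, and $r>a$.
\end{itemize}
Both $t$ and $\tau$ are counted from a pericenter whenever there is one. The orbits with $r>a$ of types III and IV are taken outgoing, since the incoming ones follow by time reversal.

\section{The state as a function of the pseudo-time (implicit solution)}

The solution of \cite{izzo} is first put in a convenient form. Set
\begin{equation}
c=\frac{\En}{6},\qquad g_2=\frac{\En^2}{3}-\alpha,\qquad g_3=\frac{\alpha^2h^2}{4}+\frac{\alpha\En}{6}-\frac{\En^3}{27}.
\end{equation}
Substitution in Eq.(\ref{eq:motion}) shows that, with $u=\tau+\text{const}$,
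\begin{equation}
r(u)=\frac2\alpha\bigl(\wp(u)-c\bigr)=S'(u),\qquad S(u)=-\frac2\alpha\bigl(\zeta(u)+cu\bigr).
\label{eq:S}
\end{equation}
Choose $\xi$ with $\wp(\xi)=c$ and $\wp'(\xi)=i\alpha h/2$. The addition formula for $\zeta$ gives
$$
\frac{z'}{z}=\frac{\wp'(u)+\wp'(\xi)}{\wp(u)-\wp(\xi)}=2\zeta(u-\xi)-2\zeta(u)+2\zeta(\xi),
$$
and hence
\begin{equation}
z=C\chi(u),\qquad \chi(u)=\frac{\sigma(u-\xi)^2}{\sigma(u)^2}\,e^{2\zeta(\xi)u},\qquad \dot z=\frac{C\chi'(u)}{r(u)},
\label{eq:z}
\end{equation}
where the initial position fixes $C$. The physical time differs from $S(u)$ by a constant. It remains to solve the radial Kepler equation $S(u)=s$ for $u$.

Let $2\omega$ and $2\omega'=2i|\omega'|$ be the least positive real and imaginary periods of $\wp$, taken infinite if there is no such period. Over these periods $S$ increases by
$$
T=2S(\omega),\qquad iT'=2S(\omega'),
$$
where $T$ and $T'$ are real. For $\Delta\neq0$ the period lattice has the basis $(\Omega,2\omega')$, and $S$ increases by $P$ over $\Omega$, where
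\begin{equation}
(\Omega,P)=(2\omega,\,T)\quad\text{if }\Delta>0,\qquad (\Omega,P)=\bigl(\omega+\omega',\,\tfrac12(T+iT')\bigr)\quad\text{if }\Delta<0.
\label{eq:P}
\end{equation}
For a double root put $k=\sqrt{\alpha|a-b|/2}$. Then
\begin{equation}
\begin{array}{lll}
a<b:& S=au-\frac{2k}{\alpha}\cot ku, & \omega=\frac{\pi}{2k},\quad |\omega'|=\infty,\quad T=\frac{\pi a}{k},\\[1mm]
a>b:& S=au-\frac{2k}{\alpha}\coth ku, & \omega=\infty,\quad |\omega'|=\frac{\pi}{2k},\quad T'=\frac{\pi a}{k}.
\end{array}
\label{eq:degenerate}
\end{equation}

The four types of orbit are located as follows.
\begin{itemize}
\item[I.] $u=u_0+\tau$ and $t=S(u)-S(u_0)$, with $u_0=\omega'$ for $\alpha>0$ and $u_0=\omega+\omega'$ for $\alpha<0$. Here $T$ is the radial period.
\item[II.] $u=\tau-\omega$ with $|\tau|<\omega$, and $t=S(u)+T/2$. Here $T$ can have either sign.
\item[III.] On the loop, $u=\omega'+\tau$ and $t=S(u)-iT'/2$. On the outer orbit, $u<0$ and $t=S(u)$, which fixes the origin of time.
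\item[IV.] $u<0$ and $t=S(u)$.
\end{itemize}

The function $\wp$ takes every real value at which its cubic is non-positive, other than a multiple root, on the vertical lines $\re u\in\omega\mathbb Z$ (on $\re u=0$ if $\omega=\infty$). Since $f(0)\le0$, the value $c$ is one of them. Thus \emph{all zeros and poles of $r(u)$ lie on these lines}.

\section{The radial Bessel function}

The function $S$ is odd and has a simple pole at the origin. Define
\begin{equation}
B(\lambda)=\frac1\lambda\Res_{u=0}\,e^{\lambda S(u)}\dd u=\sum_{j=0}^\infty b_j\frac{\lambda^{2j}}{(2j)!},\qquad b_j=\frac{\Res_{u=0}S^{2j+1}\dd u}{2j+1}.
\label{eq:B}
\end{equation}
The residue is an integral over a fixed small circle, so $B$ is an even entire function. Its coefficients are
\begin{equation}
b_j=\Bigl(-\frac2\alpha\Bigr)^{2j+1}\beta_j,\qquad
\beta_j=\frac{1}{2j+1}\,[u^{2j}]\Bigl(1+cu^2-\frac{g_2}{60}u^4-\frac{g_3}{140}u^6-\cdots\Bigr)^{2j+1},
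\end{equation}
where $[u^{2j}]$ extracts a coefficient and the series in parentheses is $u\zeta(u)+cu^2$. Each $\beta_j$ is a polynomial in $\En$, $h^2$ and $\alpha$ with rational coefficients:
$$
\beta_0=1,\qquad \beta_1=c,\qquad \beta_2=2c^2-\frac{g_2}{60},\qquad \beta_3=5c^3-\frac{c\,g_2}{10}-\frac{g_3}{140}.
$$
For $g_2=g_3=0$ the series reduces to a Bessel function, and $B$ will be called the radial Bessel function.

Two properties are needed. First, by Lagrange inversion, the inverse of $S$ near its pole is
\begin{equation}
U(s)=\sum_{j=0}^\infty b_js^{-2j-1},\qquad |s|\text{ large}.
\label{eq:laurent}
\end{equation}
Second, let $(\Omega_1,\Omega_2)$ be a basis of the lattice with $\im(\Omega_2/\Omega_1)>0$, and let $P_1,P_2$ be the corresponding increments of $S$. Let $\gamma$ join a point to its translate by $\Omega_1$, inside the open strip between the lines $\mathbb R\Omega_1$ and $\Omega_2+\mathbb R\Omega_1$. If $e^{\lambda P_1}=1$, then
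\begin{equation}
\bigl(e^{-\lambda P_2}-1\bigr)\int_\gamma e^{\lambda S}\dd u=2\pi i\,\lambda B(\lambda).
\label{eq:key}
\end{equation}
Indeed, $e^{\lambda S}$ is single valued on the cylinder $\mathbb C/\Omega_1\mathbb Z$. There the closed curves $\gamma-\Omega_2$ and $\gamma$ enclose the one singular point $u=0$, and the integral over the first is $e^{-\lambda P_2}$ times the integral over the second.

\section{The state as a function of the physical time (explicit solution)}

\subsection{Oscillating orbits}

On an orbit of type I, the function $\tau-2\omega t/T$ is odd, continuous, $T$-periodic in $t$ and of bounded variation, even if $h=0$. It is therefore the uniform sum of a series $\sum_{n\ge1}A_n\sin n\nu t$, with $\nu=2\pi/T$. An integration by parts gives
\begin{equation}
A_n=\frac1{\pi n}\int_{-\omega}^{\omega}e^{in\nu t(\tau)}\dd\tau=\frac{e^{-in\nu S(u_0)}}{\pi n}\int_{u_0-\omega}^{u_0+\omega}e^{in\nu S}\dd u.
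\label{eq:An}
\end{equation}
Apply Eq.(\ref{eq:key}) with $\Omega_1=2\omega$, $\Omega_2=2\omega'$ and $\lambda=in\nu$. Since $e^{-in\nu S(u_0)}=(\operatorname{sgn}\alpha)^ne^{n\nu T'/2}$, the result is
$$
A_n\sinh(n\nu T'/2)=-(\operatorname{sgn}\alpha)^n\,\nu B(in\nu).
$$
Thus, for all real $t$,
\begin{equation}
\tau=\frac{2\omega}{T}\,t-\nu\sum_{n=1}^\infty(\operatorname{sgn}\alpha)^n\frac{B(in\nu)}{\sinh(n\nu T'/2)}\,\sin n\nu t.
\label{eq:bounded}
\end{equation}
If $T'=0$, each quotient is to be evaluated by l'H\^opital's rule in $c$, with $g_2,g_3,\alpha$ fixed. This is legitimate because the identity for $A_n$ holds for all nearby $c$, the integral in Eq.(\ref{eq:An}) is analytic in $c$, and $\partial T'/\partial c=-4|\omega'|/\alpha\ne0$.

\subsection{Continuation to complex time}

Let now $\alpha>0$, exclude the triple root, and consider the strip $\Sigma=\{-\omega<\re u<0\}$. In $\Sigma$ the function $S$ is holomorphic and $S'\ne0$. The functions $S(u)$ and $S(u-\omega)+T/2$ are odd and real on the real axis. Away from the poles, therefore, $\re S=0$ on the right edge of $\Sigma$ and $\re S=-T/2$ on the left edge. If $\omega=\infty$ there is no left edge, and $T$ is read as $+\infty$.

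Let $V$ be a component of the $s$ plane with the lines $\re s=0$ and $\re s=-T/2$ removed. \emph{Every local inverse of $S$ at a point of $V$, with values in $\Sigma$, extends to a holomorphic inverse $U:V\to\Sigma$.}

To prove this, continue the inverse along a path in $V$, using $\dd U=\dd s/r(U)$. Along the path $\re s$ keeps away from $0$ and $-T/2$. Hence $U$ keeps away from the zeros of $r$, which lie on the edges and are finite in number modulo $2\omega'$. In the cases of Eq.(\ref{eq:degenerate}), moreover, $r\to a\ne0$ at the ends of the strip. So $1/r(U)$ is bounded, and the curve traced by $U$ has finite length and an end point. That point is not a pole, since $S$ is bounded along the curve. It is not on an edge, because of the value of $\re S$. The continuation therefore never stops, and it is single valued because $V$ is simply connected.

\subsection{The outer arc of an escape orbit}

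Put $s_+=\max(0,-T/2)$ and $V=\{\re s>s_+\}$. Let $U$ be the branch that follows the outgoing real orbit. For large $s$ it is given by Eq.(\ref{eq:laurent}), so it is holomorphic on the union of $V$ and a neighborhood of infinity. On a large circle,
$$
B(\lambda)=\frac1{2\pi i}\oint U(s)e^{\lambda s}\dd s.
$$
For any $x>s_+$, the part of the circle to the right of $\re s=x$ can be replaced by its chord. This shows that $B(\lambda)=O(e^{x\lambda})$ as $\lambda\to+\infty$. The Laplace transform of $B$ is thus holomorphic in $V$, and for large $s$ termwise integration identifies it with Eq.(\ref{eq:laurent}). Consequently
\begin{equation}
u=\int_0^\infty B(\lambda)e^{-\lambda s}\dd\lambda,\qquad s\ge s_+.
\label{eq:outer}
\end{equation}

The end point $s=s_+$ needs a further argument. At a zero of $r$ one has $r''=1$, so the zero has order at most two. Near it $|r|\ge\text{const}\cdot|S-s_*|^{2/3}$, where $s_*$ is the value of $S$ at the zero. Any disc contains finitely many values $s_*$ coming from the edges of $\Sigma$, and $U'=O(s^{-2})$ at infinity. The $L^{4/3}$ norms of $U'=1/r(U)$ on the lines $\re s=x$ therefore stay bounded as $x\downarrow s_+$. By the Hausdorff--Young inequality, $\lambda B(\lambda)e^{-\lambda s_+}$ belongs to $L^4(0,\infty)$. H\"older's inequality then shows that Eq.(\ref{eq:outer}) converges absolutely at $s_+$, where it holds by continuity.

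For an orbit of type II this covers $t\ge\max(0,T/2)$. Since $\tau$ is odd in $t$, the solution is complete when $T\le0$.

\subsection{The inner arc of an escape orbit}

Let $T>0$, $|\omega'|<\infty$ and $V=\{-T/2<\re s<0\}$. The first step is to show that any inverse $U:V\to\Sigma$ satisfies
\begin{equation}
U(s+iT')=U(s)+2\omega',\qquad T'\ne0.
\label{eq:periodic}
\end{equation}
Near a pole on an edge, $S$ is conformal and commutes with the reflection in that edge. It maps the adjacent part of $\Sigma$ into $\re s>0$ for the right edge, and into $\re s<-T/2$ for the left edge. If $\omega=\infty$, also $\re S\to-\infty$ as $\re u\to-\infty$. For $-T/2<x<0$, the level set $\re S=x$ is therefore a compact smooth curve in the cylinder $\Sigma/2\omega'\mathbb Z$.

The point $U(x+iy)$ moves along this level set with speed $1/|r|$, which is bounded below. It thus describes a simple closed curve, in some time $y_1>0$. Such a curve winds at most once around the cylinder, so $U(s+iy_1)=U(s)+2j\omega'$ with $j\in\{0,\pm1\}$. Applying $S$ gives $y_1=jT'$. Hence $j\ne0$, and Eq.(\ref{eq:periodic}) follows.

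Put $m=2|\omega'|/T'$ and $\kappa=2\pi/T'$. By Eq.(\ref{eq:periodic}), $U(s)-ms$ is the sum of a Laurent series in $e^{\kappa s}$, absolutely convergent in $V$. Suppose that $\Delta\ne0$, and let $\gamma$ be the image under $U$ of a segment from $s$ to $s+iT'$. Equation (\ref{eq:key}), with $\Omega_1=2\omega'$ and $\Omega_2=-\Omega$, gives the coefficient of $e^{-n\kappa s}$ in $U'$ for $n\ne0$:
\begin{equation}
\frac1{iT'}\int_\gamma e^{n\kappa S}\dd u=\frac{n\kappa^2B(n\kappa)}{e^{n\kappa P}-1}.
\label{eq:coefficient}
\end{equation}

To find the constant term, let $\varphi=u-mS$. This function is $2\omega'$-periodic and increases by a constant $D$ over $\Omega$. At the origin the forms $\varphi\,\dd S$ and $\varphi^2\dd S$ have residues $2/\alpha$ and $0$, the latter because $\varphi^2S'$ is even. Comparing their integrals over $\gamma+\Omega$ and $\gamma$ gives
$$
iT'D=\frac{4\pi i}{\alpha},\qquad 2D\int_\gamma\varphi\,\dd S+iT'D^2=0.
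$$
The mean value of $U(s)-ms$ is therefore $-D/2=-\kappa/\alpha$. Integrating Eq.(\ref{eq:coefficient}) and pairing $n$ with $-n$,
\begin{equation}
u=ms-\frac\kappa\alpha+\kappa\sum_{n=1}^\infty B(n\kappa)\,\frac{e^{n\kappa(s+P)}-e^{-n\kappa s}}{e^{n\kappa P}-1},\qquad -\frac T2<s<0.
\label{eq:inner}
\end{equation}
All terms are real, since $e^{n\kappa P}$ equals $e^{n\kappa T}$ for $\Delta>0$ and $(-1)^ne^{n\kappa T/2}$ for $\Delta<0$.

\subsection{Multiple roots}

\emph{Double root with $a>b$.} Here $\kappa=2k/a$ and $m=1/a$. The outer orbit for $t<0$ and the loop for $t<0$ both lie in $\Sigma$ and have $\re S<0$. Equation (\ref{eq:periodic}) therefore applies to the branch through either of them.

By Eq.(\ref{eq:degenerate}), $a\re U<\re s$ and $U-s/a=(\kappa/\alpha)\coth kU$. The latter tends to $-\kappa/\alpha$ as $\re s\to-\infty$. This is the constant term of the Laurent series, and no negative powers of $e^{\kappa s}$ occur. For $n\ge1$, moving $\gamma$ across the pole to $\re u=+\infty$ gives $\int_\gamma e^{-n\kappa S}\dd u=2\pi i\,n\kappa B(n\kappa)$. Hence
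\begin{equation}
u=\frac sa-\frac\kappa\alpha+\kappa\sum_{n=1}^\infty B(n\kappa)e^{n\kappa s},\qquad \re s<0.
\label{eq:asymptotic}
\end{equation}
In this case the substitution $w=e^{2ku}$ in Eq.(\ref{eq:B}) produces Laguerre polynomials, and the series is that of a generalized Lambert function \cite{mezo}. For example, Tsien's critical orbit has $\alpha=1/8$, $a=2$ and $b=1$. Its radial Kepler equation $t=2\tau-4\tanh(\tau/4)$ is solved for all $t>0$ by
$$
\tau=\frac t2+2+4\sum_{n=1}^\infty\frac{(-1)^n}{n}L^{(1)}_{n-1}(2n)\,e^{-n(1+t/4)}.
$$

\emph{Double root with $a<b$.} If $a<0$, then $T<0$ and Eq.(\ref{eq:outer}) suffices. Let $a>0$ and $V=\{-T/2<\re s<0\}$. As before, $U(V)$ keeps away from the poles, so $\varphi=u-S/a=(2k/\alpha a)\cot ku$ is bounded on it. It follows that $U'-1/a=1/r(U)-1/a$ decays exponentially as $\im s\to\pm\infty$.

For real $\lambda$, integrate upward along a vertical line in $V$ to define
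$$
G(\lambda)=\int e^{\lambda s}\Bigl(U'-\frac1a\Bigr)\dd s=\int e^{\lambda S}\dd\varphi.
$$
Compare the last path with its translate by $2\omega$. Since $e^{\lambda S}\dd S$ has no residue, $(e^{\lambda T}-1)G(\lambda)=2\pi i\lambda B(\lambda)$. Fourier inversion, with $s=t-T/2$, gives the absolutely convergent integral
$$
\frac{\dd\tau}{\dd t}=\frac1a+\int_0^\infty\lambda B(\lambda)\frac{\cosh\lambda t}{\sinh(\lambda T/2)}\dd\lambda .
$$
Integrating from $t=0$, which the monotonicity of $\cosh\lambda t$ allows,
\begin{equation}
\tau=\frac ta+\int_0^\infty B(\lambda)\frac{\sinh\lambda t}{\sinh(\lambda T/2)}\dd\lambda,\qquad 0<t<\frac T2.
\label{eq:innerdeg}
\end{equation}

\emph{Triple root.} Here $S=au-2/(\alpha u)$, so that
\begin{equation}
u=\frac{t-\sqrt{t^2+8a/\alpha}}{2a}.
\label{eq:triple}
\end{equation}

\subsection{The complete solution}

The preceding computations prove the following result.

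\begin{theorem}\label{th:main}
For $\alpha\ne0$, the state along any non-circular orbit is given by Eq.(\ref{eq:z}), where $u$ is the following explicit function of the physical time.
\begin{itemize}
\item[\rm I.] $u=u_0+\tau$, with $\tau$ given by Eq.(\ref{eq:bounded}) for all real $t$, the coefficients being read as limits if $T'=0$.
\item[\rm II.] $u=\tau-\omega$, with $\tau$ odd in $t$. With $s=t-T/2$, Eq.(\ref{eq:outer}) holds for $t\ge\max(0,T/2)$. For $0<t<T/2$, Eq.(\ref{eq:inner}) holds if $\Delta\ne0$ and Eq.(\ref{eq:innerdeg}) holds if $\Delta=0$.
\item[\rm III.] On the outer orbit $s=t$, and $u$ is given by Eq.(\ref{eq:outer}) for $t\ge0$ and by Eq.(\ref{eq:asymptotic}) for $t<0$. On the loop $u=\omega'+\tau$, with $\tau$ odd in $t$, and Eq.(\ref{eq:asymptotic}) holds for $t<0$ with $s=t+iT'/2$.
\item[\rm IV.] $u$ is given by Eq.(\ref{eq:triple}) for all real $t$.
\end{itemize}
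The series in Eq.(\ref{eq:bounded}) converges uniformly. The other series and integrals converge absolutely in the stated ranges.
\end{theorem}

\section{Use of the new solution}

Throughout this section the orbit is of type I and $h>0$.

\subsection{The rate of convergence}

Along the imaginary $\tau$ axis the radius decreases from $r_m$. It vanishes at $\tau=iy_0$, with $y_0<|\omega'|$, at the complex collision time $t=id$, where
$$
y_0=\int_0^{r_m}\frac{\dd r}{\sqrt{-f(r)}},\qquad d=\int_0^{r_m}\frac{r\,\dd r}{\sqrt{-f(r)}}.
$$
In the open rectangle $0<\re\tau<\omega$, $0<\im\tau<|\omega'|$, the function $\wp$ is never real. Since $r$ increases along the lower side, $\im r>0$ inside. Therefore $\im t(x+iy_0)$, which is even in $x$, increases on $[0,\omega]$ from its minimum $d$. Near $x=0$,
$$
t(x+iy_0)=id+\tfrac i2hx^2+O(x^3),
$$
because $r'^2=-h^2$ at the collision.

Move the path in Eq.(\ref{eq:An}) to the line $\im\tau=y_0$. A direct estimate and the saddle point method \cite{olver} give
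\begin{equation}
|A_n|\le\frac{2\omega}{\pi n}\,e^{-n\nu d}\quad(n\ge1),\qquad A_n\sim\sqrt{\frac{2}{\pi\nu h}}\;\frac{e^{-n\nu d}}{n^{3/2}}\quad(n\to\infty).
\label{eq:rate}
\end{equation}
The error after $N$ terms of Eq.(\ref{eq:bounded}) is thus at most
$$
\frac{2\omega\,e^{-(N+1)\nu d}}{\pi(N+1)(1-e^{-\nu d})}
$$
for all real $t$. The exponent is optimal, and $|\im t|<d$ is the widest strip in which $\tau(t)$ is holomorphic.

\subsection{Weierstrass functions of the physical time}

For outward thrust the solution can be resummed. Here $T'=\int_0^{2|\omega'|}r(\omega+iy)\,\dd y>0$. The minimum principle gives $\im S>0$ in the strip $0<\im u<|\omega'|$. Indeed, $\im S$ is periodic, equals $0$ and $T'/2$ on the two edges, and is positive inside near the poles.

Hence $S$ maps the imaginary segment from $0$ to $\omega'-iy_0$, without critical points, onto the ray from $i\infty$ to $i\ell$, where $\ell=T'/2-d>0$. The function in Eq.(\ref{eq:laurent}) continues along this ray and along its opposite. It also continues to $\re s>0$, as shown above, and to $\re s<0$ by oddness. It is thus holomorphic outside the segment $[-i\ell,i\ell]$, so that
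$$
\limsup_{j\to\infty}|b_j|^{1/(2j)}\le\ell<T'/2.
$$

Inserting Eq.(\ref{eq:B}) into the derivative of Eq.(\ref{eq:bounded}) therefore gives an absolutely convergent double series. Let $\hat\wp$ and $\hat\zeta$ be the Weierstrass functions with periods $T$ and $iT'$. Sum first over $n$, using the classical expansion
$$
\nu\sum_{n=1}^\infty\frac{\sin n\nu t}{\sinh(n\nu T'/2)}=\hat\zeta\Bigl(t+\frac{iT'}2\Bigr)-\hat\zeta\Bigl(\frac{iT'}2\Bigr)-\frac{2t}{T}\hat\zeta\Bigl(\frac T2\Bigr).
$$
The result is
\begin{equation}
\frac1{r(t)}=\frac{2\omega}{T}-\frac{4\hat\zeta(T/2)}{\alpha T}+\sum_{j=0}^\infty\frac{b_j}{(2j)!}\,\hat\wp^{(2j)}\Bigl(t+\frac{iT'}{2}\Bigr).
\label{eq:wpseries}
\end{equation}
The series converges uniformly for real $t$, and geometrically with any ratio larger than $(1-2d/T')^2$. No pseudo-time appears in it.

\subsection{The spectrum of the position}

Let $\Theta$ be the angle swept in one radial period, and put $\nu_n=\Theta/T+n\nu$. Then $z(t)=\sum_{n\in\mathbb Z}Z_ne^{i\nu_nt}$. The function $\chi\,r\,e^{-i\nu_nS}$ is $2\omega$-periodic and is singular only at the lattice points. The argument that led to Eq.(\ref{eq:key}) gives
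\begin{equation}
\bigl(\rho^{-1}e^{-\nu_nT'}-1\bigr)Z_n=i\nu\,Ce^{i\nu_nS(u_0)}\,\Res_{u=0}\,\chi\,r\,e^{-i\nu_nS}\dd u,
\label{eq:spectrum}
\end{equation}
where $\rho=\chi(u+2\omega')/\chi(u)=\exp\bigl(4\omega'\zeta(\xi)-4\xi\zeta(\omega')\bigr)$. The residue is again an explicit entire power series in $\nu_n$.

On the vertical line through the apocenter $r\ge r_M$. Integrating $\theta'=h/r$ along that line shows that $\rho=\exp(-h\int_0^{2|\omega'|}\dd y/r)<1$. The factor on the left of Eq.(\ref{eq:spectrum}) therefore vanishes for at most one $n$. If it does, that coefficient follows from $\sum Z_n=z(0)$.

\section{The condition for a finite formula}

Following Umemura \cite{umemura}, call a function \emph{classical} if it lies in the last field of a finite tower $\mathbb C=K_0\subset\dots\subset K_N$. These are differential fields of functions of $t$ meromorphic on a disc. Each is obtained from the previous field $K$ by adjoining one of the following:
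\begin{itemize}
\item[(i)] an element algebraic over $K$;
\item[(ii)] a fundamental matrix of a linear differential system with coefficients in $K$;
\item[(iii)] the abelian functions of an abelian variety, evaluated at $F_1,\dots,F_g\in K$.
\end{itemize}
The class is closed under quadratures and exponentials. It is also closed under substitution into Bessel, hypergeometric, Jacobi, Weierstrass and theta functions.

Suppose that $r(t)$ is classical and not constant. At some step $K\subset L$ of the tower, $r$ is transcendental over $K$ and algebraic over $L$. This step is not of kind (i).

A step of kind (ii) can be reduced to a single quadrature or exponential. It is a Picard--Vessiot extension \cite{vdps}, and the identity component of its Galois group is generated by subgroups $H$ isomorphic to $(\mathbb C,+)$ or $\mathbb C^*$. If $r$ is algebraic over the fixed field $L^H$, the coefficients of its minimal polynomial over $L$ have finite $H$-orbits, so they are fixed by $H$. Were this true for every $H$, then $r$ would be algebraic over $K$. So $r$ is transcendental over some $L^H$. Replace $K$ by that field. A Picard--Vessiot extension with group $(\mathbb C,+)$ or $\mathbb C^*$ has the form $L=K(y)$, with $\dot y\in K$ or $\dot y/y\in K$ respectively \cite{vdps}.

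Let $M=L(r,\dot r)$. The time derivative acts on the differentials of $M$ over $K$ by $\mathcal D(p\,\dd q)=\dot p\,\dd q+p\,\dd\dot q$ (see \cite{npt}, Section 4). The space of these differentials has a basis of forms $\psi_i$ with $\mathcal D\psi_i=0$. In the reduced steps it is $\dd y$ or $\dd y/y$. In a step of kind (iii) it is chosen among the pull-backs of the invariant forms of the abelian variety, for which $\mathcal D\psi_i=\dd\dot F_i=0$.

Put $w=r\dot r$, so that $w^2=f(r)$, and consider
$$
\psi=\frac{\dd r}{\dot r}=\frac{r\,\dd r}{w}.
$$
Since $\dot r^2$ is a function of $r$ alone, $\dot r\,\dd\dot r=\ddot r\,\dd r$, and hence $\mathcal D\psi=0$. Writing $\psi=\sum m_i\psi_i$ and applying $\mathcal D$ shows that the $m_i$ are constants.

On the curve $w^2=f(r)$ over $K$, the form $\psi$ has a double pole at infinity. Take a normal projective model of $M$ over $K$ that maps to this curve. Along a prime divisor above that point, with ramification index $e$, the pole of $\psi$ has order $e+1\ge2$. But $\dd y/y$ has at most simple poles, and forms pulled back from an abelian variety have none. The only possibility left is $\psi=m_1\dd y$.

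Taking the trace from $M$ to $K(r,w)$ gives $\psi=\dd R$ for a rational function $R$ on the curve. If $f$ has simple roots, $R$ would have a single simple pole on a curve of genus one, which is impossible. If $f$ has a double root $a\ne b$, then $\psi$ has the non-zero residues $\pm a/\sqrt{2\alpha(a-b)}$, which is also impossible. So $f$ has a triple root.

Conversely, for a triple root Eq.(\ref{eq:triple}) is algebraic and $\sigma(u)=u$, so the state is elementary. Note finally that $1/r=\dot\tau$, $h/r^2=\dot\theta$ and $\alpha/r-1/r^3=\ddot z/z$. This proves the following result.

\begin{theorem}\label{th:finite}
Let $\alpha\ne0$. Along a non-circular orbit, $r(t)$ is a classical function if and only if
$$
\alpha>0,\qquad \En=-\sqrt{3\alpha},\qquad h^2=\frac{2}{3\sqrt{3\alpha}}.
$$
For these values the whole state is an elementary function of $t$. For all other values $\tau(t)$ and $z(t)$ are not classical either, nor is $\theta(t)$ when $h\ne0$.
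\end{theorem}

\section{Conclusions}

The state in the constant radial acceleration problem can be written explicitly in the physical time for all initial conditions, with no equation left to invert. One entire function gives the Fourier coefficients of the oscillating orbits, the Laplace representation of the escape orbits and the series for the asymptotic ones. Outside the circular orbits and the triple root case, these expansions cannot be replaced by a finite formula in classical functions. Their numerical efficiency, which depends on evaluating $B$ at large arguments, has not been studied here.

\end{document}
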